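# A Reduced Nilfibre of the Expected Dimension Forces a Weierstrass Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a module for a connected reductive group $G$ and let $H$ be a normal subgroup of a parabolic subgroup $P$ of $G$, for instance $G$, the derived group $P'$, or the unipotent radical of $P$. Suppose that $\mathbb C[X]^H$ is polynomial and that the nilfibre is reduced of the expected dimension. We prove that a Weierstrass section exists. Neither a dense orbit nor an adapted pair is assumed, and no classification is used. In particular, when the nilfibre is irreducible, the obvious necessary condition for a Weierstrass section is also sufficient. For $H=G$ with at most two generators, we show that this condition is sufficient with no further hypothesis on the nilfibre. An example shows that these results fail for general $H$.

## 1. Introduction

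### 1.1. The Existence Problem

Let an algebraic group $H$ act linearly on a finite dimensional complex vector space $X$. Set $I=\mathbb C[X]^H$ and let $I_+$ be its augmentation ideal. The *nilfibre* $\mathscr N$ is the zero set of $I_+$. Reducedness and multiplicities always refer to the ideal $I_+\mathbb C[X]$.

An affine subspace $e+V\subset X$ is a *Weierstrass section* if restriction $I\to\mathbb C[e+V]$ is an isomorphism. The model is Weierstrass' normal form for a ternary cubic.

There are two evident necessary conditions. First, $I$ must be polynomial, say on homogeneous generators $f_1,\dots,f_n$ of degrees $d_1,\dots,d_n$. Secondly, the set
$$\mathscr N_{sm}:=\{x\in\mathscr N \mid df_1,\dots,df_n \text{ are linearly independent at } x\}$$
must be non-empty, since it contains the point where the section meets $\mathscr N$. The existence problem asks how far these conditions are sufficient. For its background see [PV, 8.8] and [P].

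### 1.2. Adapted Pairs

The classical construction starts from $e\in\mathscr N_{sm}$ and a one-parameter subgroup $\lambda$ of $H$ such that
$$\lambda(z)e=z^ke \quad\text{for some } k>0. \tag{$*$}$$
The action $x\mapsto z^k\lambda(z)^{-1}x$ fixes $e$ and gives $f_i$ weight $kd_i$. Let $V$ be a stable complement to the common kernel of the $d_ef_i$. The restrictions of the $f_i$ to $e+V$ are homogeneous for a positive grading and have independent linear terms. Hence $e+V$ is a Weierstrass section.

The difficulty is to find such a pair. The usual source is an orbit which is dense in a component of $\mathscr N$. This is the situation for the adjoint action [Ko], for symmetric pairs [KR] and for graded Lie algebras [RLYG]; see also [Kn] and [P]. However, a dense orbit is already absent for $SL(2)$ acting on pairs of vectors.

Fittouhi and Joseph [FJ1, FJ2] found that sections can exist well beyond this method. They treat $P'$ acting on the nilradical $\mathfrak m$ of a parabolic in type $A$, where dense orbits and adapted pairs may both be missing. They build a section from tableaux and attach to it a component of $\mathscr N$, described as the closure of the saturation of a linear subspace. The other components are treated in [FJ3] and [F]. In [FJ2, 1.3] they ask what lies behind the construction and how widely it applies. This suggests looking for an existence theorem which needs neither a dense orbit nor $(*)$.

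### 1.3. The Main Results

Let $G$ be a connected reductive group, $X$ a $G$-module, $P$ a parabolic subgroup of $G$ and $H$ a closed normal subgroup of $P$. We allow $H=P=G$.

**Theorem A.** *Every irreducible component of $\mathscr N$ is the closure of $P\cdot W$ for some linear subspace $W\subset X$. Moreover there exist a component $\mathscr C$, a point $e\in\mathscr C$ and a subspace $V$ of dimension $\operatorname{codim}\mathscr C$ with the following properties.*

*(i) $(e+V)\cap\mathscr N=\{e\}$, and $\mathbb C[e+V]$ is a finite $I$-module.*

*(ii) If $\mathscr N$ is reduced, then $I\to\mathbb C[e+V]$ is surjective.*

*(iii) If $I$ is polynomial on $n$ generators and $\operatorname{codim}\mathscr C=n$, then $\mathbb C[e+V]$ is a free $I$-module whose rank is the multiplicity of $\mathscr N$ along $\mathscr C$.*

**Theorem B.** *Suppose that $I$ is polynomial. If $\mathscr N_{sm}$ is dense in $\mathscr N$, then a Weierstrass section exists. In particular, if $\mathscr N$ is irreducible, then a Weierstrass section exists if and only if $\mathscr N_{sm}\ne\emptyset$.*

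Density of $\mathscr N_{sm}$ means that $\mathscr N$ is reduced of codimension $n$. So in the language of Kraft and Schwarz [KS], *every cofree and coreduced module of a connected reductive group has a Weierstrass section*. To our knowledge this case is already new.

**Theorem C.** *Suppose that $H=G$ and that $I$ is polynomial on at most two generators. Then a Weierstrass section exists if and only if $\mathscr N_{sm}\neq\emptyset$.*

The idea behind Theorems A and B is the following. Every point of $\mathscr N$ can be pushed to a fixed point of a one-parameter subgroup, but the limit may fall into the singular locus of $\mathscr N$. This cannot happen if one starts from a *least unstable* point. The limit then stays in the same stratum, and that stratum is both smooth and open.

### 1.4. Sources and Limits

For $H=G$ the stratification used below is due to Hesselink [H], Kirwan [Ki] and Ness [N], and rests on Kempf's theorem [Ke]. We extend it to non-reductive $H$ by treating the invariants themselves as part of the point to be destabilised. This is a form of the transfer principle [G]. Lemma 3.3 adapts an observation of Ramanan and Ramanathan [RR]. Lemma 5.2 is a semistable reduction in the spirit of Langton [L].

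Two questions are not settled here. First, for $H=G$ and $n\ge3$, we do not know whether a single point of $\mathscr N_{sm}$ always suffices. Secondly, $\mathfrak m$ is not a $G$-module, so our theorems do not contain those of [FJ2]. Section 6 shows that some hypothesis on the action is unavoidable.

### 1.5. Summary of Contents

Section 2 fixes notation. The nilfibre is stratified in Section 3. Theorems A and B are proved in Section 4, together with a rationality statement and a formula for the degrees. Theorem C is proved in Section 5, independently of Sections 3 and 4. Section 6 gives the counterexample. An index of notation and a worked example follow.

## 2. Preliminaries

### 2.1. One-Parameter Subgroups

We may assume that $I\neq\mathbb C$. Set $\tilde G=G\times\mathbb C^*$ and $\tilde P=P\times\mathbb C^*$, where $\mathbb C^*$ acts on $X$ by scalars. Fix a maximal torus $T$ of $P$ and set $\tilde T=T\times\mathbb C^*$. Groups act on functions by $(gf)(x)=f(g^{-1}x)$. Since $H$ is normal in $P$, both $I$ and $\mathscr N$ are $\tilde P$-stable.

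Let $\nu$ be a one-parameter subgroup of $\tilde G$ and let $W$ be a $\tilde G$-module. Write $W_j(\nu)$ for the subspace on which $\nu(z)$ acts by $z^j$, and define $W_{\ge j}(\nu)$ and $W_{<j}(\nu)$ accordingly. Let $Q(\nu)$ be the parabolic subgroup with Lie algebra $\tilde{\mathfrak g}_{\ge0}(\nu)$. It stabilises each $W_{\ge j}(\nu)$.

Fix a conjugation invariant length $|\nu|$, given on $\tilde T$ by a positive definite integral quadratic form. Commuting one-parameter subgroups are written additively.

### 2.2. The Order Function

Choose $d$ such that the space $F:=I_1\oplus\dots\oplus I_d$ generates the ideal $I_+\mathbb C[X]$. This does not require $I$ to be finitely generated. Then $F$ is a $\tilde P$-stable subspace of the $\tilde G$-module $E:=\mathbb C[X]_1\oplus\dots\oplus\mathbb C[X]_d$.

**Definition.** Let $\mu(\nu)$ be the largest integer $j$ such that $F\subset E_{\ge j}(\nu)$.

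**Lemma.**

*(i) $\mu(p\nu p^{-1})=\mu(\nu)$ for all $p\in\tilde P$.*

*(ii) If $\nu,\nu'$ commute and $k\geq0$, then $\mu(k\nu+\nu')\ge k\mu(\nu)+\mu(\nu')$.*

*(iii) If $\mu(\nu)>0$, then $X_{\ge0}(\nu)\subset\mathscr N$.*

*Proof.* (i) holds because $pF=F$. For (ii), decompose $E$ under a torus containing $\nu$ and $\nu'$. For (iii), take $f\in E_j(\nu)$ with $j>0$ and $x\in X_{\ge0}(\nu)$. Then $f(\nu(z)x)=z^{-j}f(x)$ stays bounded as $z\to0$, so $f(x)=0$. ∎

### 2.3. Kempf's Theorem

We use the following case of [Ke, Thms. 3.4, 4.2].

**Theorem.** *Let $W',W''$ be modules for a connected reductive group over an algebraically closed field of characteristic zero, with a length fixed as in 2.1. Take $w'\in W'$ and $0\ne w''\in W''$. For each non-trivial $\nu$ with $w'\in W'_{\ge0}(\nu)$, let $m(\nu)$ be the largest $j$ with $w''\in W''_{\ge j}(\nu)$. Suppose that $m(\nu)>0$ for some such $\nu$.*

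*Then $m(\nu)/|\nu|$ attains a maximum. The indivisible $\nu$ attaining it all have the same parabolic $Q=Q(\nu)$, and each maximal torus of $Q$ contains exactly one of them. If the group is split over a subfield over which the modules and vectors are defined, then $Q$ is defined over that subfield.*

## 3. Towards a Stratification of the Nilfibre

### 3.1. A Numerical Criterion

Let $\tilde G$ act on $\operatorname{Hom}(F,E)$ through its action on $E$, and let $\iota\in\operatorname{Hom}(F,E)$ be the inclusion. Note that $H$ fixes $\iota$.

**Lemma.** *For every $x\in\mathscr N$ there exists $\nu$ with $x\in X_{\ge0}(\nu)$ and $\mu(\nu)>0$.*

*Proof.* Let $\Phi$ be a $\tilde G$-invariant polynomial on $X\oplus\operatorname{Hom}(F,E)$. The function $\Phi(\,\cdot\,,\iota)$ belongs to $I$, so $\Phi(x,\iota)=\Phi(0,\iota)$. The factor $\mathbb C^*$ has only negative weights on $E$, so $\Phi(0,\iota)=\Phi(0,0)$.

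Thus $(x,\iota)$ lies in the null cone of the reductive group $\tilde G$. By the Hilbert–Mumford criterion, $\nu(z)(x,\iota)\to0$ as $z\to0$ for some $\nu$. This $\nu$ has both properties. ∎

### 3.2. Optimal Subgroups

For $x\in\mathscr N$ we may now apply Theorem 2.3 to $(w',w'')=(x,\iota)$. Here $m=\mu$.

**Notation.** Let $M(x)>0$ be the maximum of $\mu(\nu)/|\nu|$ subject to $x\in X_{\ge0}(\nu)$. Let $\Lambda(x)$ be the set of indivisible $\nu$ attaining it, and let $Q_x$ be their common parabolic.

**Lemma.** *Take $x\in\mathscr N$.*

*(i) For $p\in\tilde P$ one has $M(px)=M(x)$ and $\Lambda(px)=p\Lambda(x)p^{-1}$.*

*(ii) The stabiliser of $x$ in $\tilde P$ is contained in $Q_x$.*

*(iii) Some element of $\Lambda(x)$ takes its values in $\tilde P$. Any two such elements are conjugate under $\tilde P$.*

*Proof.* (i) follows from Lemma 2.2(i). It shows that the stabiliser normalises $Q_x$, which gives (ii).

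The intersection of two parabolics contains a maximal torus of $\tilde G$. Hence every maximal torus of $\tilde P\cap Q_x$ contains exactly one element of $\Lambda(x)$. These tori are conjugate in $\tilde P\cap Q_x$, and every element of $\Lambda(x)$ with values in $\tilde P$ lies in one of them. This gives (iii). ∎

### 3.3. Passing to the Limit

**Lemma.** *Suppose that $\nu\in\Lambda(x)$ takes its values in $\tilde P$, and set $e=\lim_{z\to0}\nu(z)x$. Then $e\in\mathscr N$ and $\nu\in\Lambda(e)$.*

*Proof.* Since $e\in X_0(\nu)$, we have $e\in\mathscr N$ and $M(e)\ge \mu(\nu)/|\nu|=M(x)$. It suffices to prove equality.

By Lemma 3.2(ii), $\nu$ takes its values in $Q_e$, hence in a maximal torus $T'$ of $Q_e$. Let $\nu'\in\Lambda(e)$ be the element lying in $T'$. A $T'$-weight occurring in $x$ is either positive on $\nu$, or is zero on $\nu$ and occurs in $e$. Therefore $x\in X_{\ge0}(k\nu+\nu')$ for large $k$.

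If $M(e)>M(x)$, then Lemma 2.2(ii) gives
$$\mu(k\nu+\nu')\ \ge\ kM(x)|\nu|+M(e)|\nu'|\ >\ M(x)\,|k\nu+\nu'|.$$
This contradicts the definition of $M(x)$. ∎

### 3.4. The Strata

**Definition.** Let $\mathscr L$ be the set of one-parameter subgroups of $\tilde T$ which belong to $\Lambda(x)$ for some $x\in\mathscr N$. For $\nu\in\mathscr L$, set
$$S_\nu=\{x\in\mathscr N\mid \Lambda(x)\text{ contains a $\tilde P$-conjugate of }\nu\}.$$

**Lemma.** *The set $\mathscr L$ is finite. The $S_\nu$ cover $\mathscr N$, and any two of them are equal or disjoint.*

*Proof.* Suppose that $\nu\in\Lambda(x)$ and $\nu'\in\Lambda(x')$ both lie in $\tilde T$, and that the same $\tilde T$-weights occur in $x$ and in $x'$. Then $x\in X_{\ge0}(\nu')$ and $x'\in X_{\ge0}(\nu)$. Hence $M(x)=M(x')$ and $\nu'\in\Lambda(x)$. As $\tilde T$ is a maximal torus of $Q_x$, we get $\nu=\nu'$. There are only finitely many sets of weights, so $\mathscr L$ is finite.

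The remaining assertions follow from Lemma 3.2(i),(iii). ∎

### 3.5. Saturation Sets

For $x\in\mathscr N$, set
$$\tau(x)=\bigl(M(x),\ \dim(\tilde P\cap Q_x)\bigr),$$
and order such pairs lexicographically. On $S_\nu$ the functions $\tau$ and $M$ take constant values $\tau_\nu$ and $M_\nu=\mu(\nu)/|\nu|$.

Fix $\nu\in\mathscr L$ and write $Q=Q(\nu)$. Let $\Omega_\nu$ be the $\tilde P$-orbit of the base point of $\tilde G/Q$, and set
$$\Gamma_\nu=\{(gQ,x)\in\overline{\Omega}_\nu\times X\mid x\in gX_{\ge0}(\nu)\}.$$
This is a vector bundle over an irreducible projective variety. Its projection to $X$ is proper, with image the irreducible closed set
$$\mathscr N_\nu:=\overline{P\cdot X_{\ge0}(\nu)}.$$
Clearly $S_\nu\subset\mathscr N_\nu$, and $\mathscr N_\nu\subset\mathscr N$ by Lemma 2.2(iii).

**Lemma.** *If $x\in\mathscr N_\nu$, then $\tau(x)\ge\tau_\nu$. Equality holds exactly when $x\in S_\nu$, and then $x$ has a single preimage in $\Gamma_\nu$.*

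*Proof.* The condition $F\subset gE_{\ge\mu(\nu)}(\nu)$ on $gQ$ is closed. It holds on $\Omega_\nu$, hence on $\overline\Omega_\nu$. So for $(gQ,x)\in\Gamma_\nu$ we have $\mu(g\nu g^{-1})\ge\mu(\nu)$ and $x\in X_{\ge0}(g\nu g^{-1})$. Thus $M(x)\ge M_\nu$.

Suppose that $M(x)=M_\nu$. Then $g\nu g^{-1}\in\Lambda(x)$ and $Q_x=gQg^{-1}$, so $x$ determines $gQ$. The group $\tilde P\cap Q_x$ is the stabiliser of $gQ$ in $\tilde P$. If $gQ\notin\Omega_\nu$, its orbit has smaller dimension than $\Omega_\nu$, so $\tau(x)>\tau_\nu$. If $gQ\in\Omega_\nu$, we may take $g\in\tilde P$, so $x\in S_\nu$. ∎

**Corollary.** *Every irreducible component of $\mathscr N$ is one of the $\mathscr N_\nu$.*

*Proof.* By Lemma 3.4, $\mathscr N$ is the union of these finitely many irreducible closed sets. ∎

### 3.6. The Least Unstable Stratum

**Proposition.** *If $\nu\in\mathscr L$ has $\tau_\nu$ minimal, then $S_\nu$ is open in $\mathscr N$.*

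*Proof.* Suppose that $x\in S_\nu\cap\mathscr N_{\nu'}$. Lemma 3.5 gives $\tau_\nu=\tau(x)\ge\tau_{\nu'}$, and minimality forces equality. Then $x\in S_{\nu'}$, so $S_{\nu'}=S_\nu$. Hence the complement of $S_\nu$ in $\mathscr N$ is the union of those $\mathscr N_{\nu'}$ with $S_{\nu'}\ne S_\nu$. This union is closed. ∎

### 3.7. Fixed Points and Tangent Spaces

For $\nu\in\mathscr L$, set $Z_\nu=\{e\in X_0(\nu)\mid\nu\in\Lambda(e)\}\subset S_\nu$. Let $\mathfrak p$ be the Lie algebra of $P$.

**Proposition.** *The set $Z_\nu$ is open and dense in $X_0(\nu)$. For $e\in Z_\nu$, the map $\xi\mapsto\xi e$ is injective on $\mathfrak p_{<0}(\nu)$, and the variety $\mathscr N_\nu$ is smooth at $e$ with tangent space*
$$\mathfrak p_{<0}(\nu)e\ \oplus\ X_{\ge0}(\nu).$$

*Proof.* By Lemma 3.3, $Z_\nu$ is non-empty. By Lemma 3.5, it is obtained from $X_0(\nu)$ by removing the closed sets $\mathscr N_{\nu'}$ with $M_{\nu'}>M_\nu$. This proves the first assertion.

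By Lemma 3.2(ii), the annihilator of $e$ in $\mathfrak p$ lies in $\tilde{\mathfrak g}_{\ge0}(\nu)$. This gives injectivity. Note also that $\mathfrak p_{<0}(\nu)e\subset X_{<0}(\nu)$.

The only point of $\Gamma_\nu$ over $e$ is $(Q,e)$. It lies over the open orbit $\Omega_\nu$, so it is a smooth point of $\Gamma_\nu$. At this point the differential of the projection to $X$ is
$$\mathfrak p_{<0}(\nu)\oplus X_{\ge0}(\nu)\to X,\qquad(\xi,x)\mapsto\xi e+x,$$
which is injective. So the fibre over $e$ is a single reduced point. A proper morphism with such a fibre is a closed immersion over a neighbourhood of $e$. Hence $\Gamma_\nu\to\mathscr N_\nu$ is an isomorphism near $e$. ∎

## 4. Constructing the Weierstrass Section

### 4.1. The Slice

Make the following three choices.

1. Take $\nu\in\mathscr L$ with $S_\nu$ open in $\mathscr N$, as allowed by Proposition 3.6. Then $\mathscr C:=\mathscr N_\nu$ is a component of $\mathscr N$.
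2. Take $e\in Z_\nu$. A general vector of $X_0(\nu)$ will do.
3. Take a complement $V$ to $\mathfrak p_{<0}(\nu)e$ in $X_{<0}(\nu)$ spanned by $T$-weight vectors.

**Theorem.** *The triple $(\mathscr C,e,V)$ has the properties stated in Theorem A.*

*Proof.* Since $e\in S_\nu$ and $S_\nu$ is open, the sets $\mathscr N$ and $\mathscr C$ coincide near $e$. By Proposition 3.7, $\mathscr C$ is smooth at $e$ and $X=T_e\mathscr C\oplus V$. Thus $\dim V=\operatorname{codim}\mathscr C$, and $e$ is an isolated point of $(e+V)\cap\mathscr N$.

(i). The group $\nu(\mathbb C^*)$ preserves $\mathscr N$ and $e+V$, and it contracts $e+V$ to $e$ as $z\to\infty$. Therefore $(e+V)\cap\mathscr N=\{e\}$.

The same action gives $B:=\mathbb C[e+V]$ a positive grading with $B_0=\mathbb C$. As $\nu$ takes its values in $\tilde P$, the image of $I$ is a graded subalgebra of $B$. Its positive part is the image of $I_+$. The quotient $B/I_+B$ is finite dimensional, so $B$ is finite over $I$ by the graded Nakayama lemma.

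(ii). If $\mathscr N$ is reduced, it is smooth at $e$ as a scheme and meets $e+V$ transversally. Then $B/I_+B=\mathbb C$, so $B$ is generated by $1$ as an $I$-module.

(iii). Now $I$ and $B$ are both polynomial in $n$ variables. Finiteness implies that $I\to B$ is injective and that $B$ is free over $I$, of rank $\dim B/I_+B$.

Let $A$ be the local ring at $e$ of the scheme $\mathscr N$. It is a complete intersection, hence Cohen–Macaulay. It has a single minimal prime $\mathfrak c$, and $A/\mathfrak c$ is regular. A minimal set of affine linear equations of $e+V$ is a system of parameters of $A$. The ideal $\mathfrak l$ which they generate maps onto the maximal ideal of $A/\mathfrak c$.

For a parameter ideal in a Cohen–Macaulay ring, colength equals multiplicity [M, Thm. 17.11]. Together with the associativity formula for multiplicities [M, Thm. 14.7], this gives
$$\dim B/I_+B=\operatorname{length}A/\mathfrak l=\operatorname{length}(A_{\mathfrak c})\cdot\operatorname{mult}(\mathfrak l,A/\mathfrak c)=\operatorname{length}A_{\mathfrak c}.$$
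The last term is the multiplicity of $\mathscr N$ along $\mathscr C$. ∎

With Corollary 3.5, this proves Theorem A.

### 4.2. The Existence of a Weierstrass Section

*Proof of Theorem B.* If $\mathscr N_{sm}$ is dense, then every component of $\mathscr N$ has codimension $n$ and multiplicity one. By Theorem A(iii), $I\to\mathbb C[e+V]$ is an isomorphism.

Since $\mathscr N_{sm}$ is open in $\mathscr N$, it is dense whenever it is non-empty and $\mathscr N$ is irreducible. Necessity was noted in 1.1. ∎

**Remark.** The proof needs only that some open stratum meet $\mathscr N_{sm}$. The other components may be non-reduced or too large.

**Example.** Higher rank does occur in Theorem A(iii). Let $SL(2)$ act on pairs $(q,w)$, where $q$ is a binary quadratic form and $w\in\mathbb C^2$. The generators are $\operatorname{disc}q$ and $q(w)$. The nilfibre is irreducible of multiplicity two (compare [KS, Sect. 4]). There is no Weierstrass section, and our slice is a double cover of the quotient.

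### 4.3. Rationality

**Corollary.** *Suppose that $I$ is polynomial and that $\mathscr N_{sm}$ is dense in $\mathscr N$. Suppose that $G,P,H,X$ and the $f_i$ are defined over a subfield $\mathbf k\subset\mathbb C$, with $T$ split over $\mathbf k$. Then there is a Weierstrass section defined over $\mathbf k$. In particular $(f_1,\dots,f_n):X(R)\to R^n$ is surjective for every commutative $\mathbf k$-algebra $R$.*

*Proof.* The weight spaces are defined over $\mathbf k$, and the dense open subset $Z_\nu$ of $X_0(\nu)$ has a $\mathbf k$-point. So both $e$ and $V$ can be chosen over $\mathbf k$. ∎

### 4.4. Reductive Groups and the Degrees

Take $H=P=G$. Then $\nu(z)=(\lambda(z),z^{-k})$ for a one-parameter subgroup $\lambda$ of $T$, and $\mu(\nu)>0$ means that $k>0$. The condition $e\in X_0(\nu)$ is exactly $(*)$. Thus for reductive groups the pair required in 1.2 is obtained as a conclusion.

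Set $h=\lambda/k$. Let $\gamma$ run over the weights of $X$, with multiplicity, and let $\alpha$ run over the roots of $G$.

**Corollary.** *If $I$ is polynomial and $\mathscr N_{sm}$ is dense in $\mathscr N$, then*
$$\sum_{i=1}^nq^{d_i}=\sum_{\langle\gamma,h\rangle<1}q^{1-\langle\gamma,h\rangle}-\sum_{\langle\alpha,h\rangle>0}q^{\langle\alpha,h\rangle}.$$

*Proof.* The $d_ef_i$ form a basis of $V^*$, so the eigenvalues of $1-h$ on $V$ are the $d_i$. By Proposition 3.7, $X_{<0}(\nu)\cong V\oplus\mathfrak g_{<0}(\nu)$ as $\nu$-modules. Compare characters. ∎

For the adjoint module this is the familiar rule giving the degrees from the heights of the roots.

## 5. Two Generators

### 5.1. Goal

In this section $H=G$ and $\mathscr N_{sm}\ne\emptyset$. We prove Theorem C by finding $e\in\mathscr N_{sm}$ which satisfies $(*)$. The case $n=0$ is trivial. The case $n=1$ follows from the case $n=2$ by adding a trivial summand to $X$. So let $I=\mathbb C[f_1,f_2]$.

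Set $\mathcal O=\mathbb C[[y_1,y_2]]$, with fraction field $K$. The implicit function theorem at a point of $\mathscr N_{sm}$ gives $\sigma\in X(\mathcal O)$ with $f_i(\sigma)=y_i$. We shall degenerate $\sigma$ to a homogeneous section.

Give $y_i$ degree $d_i$, and let $\operatorname{val}$ be the valuation of $K$ defined by lowest degree. Let $K_0=\mathbb C(u_1,u_2)$, with $\deg u_i=d_i$. Each non-zero $a\in K$ has an initial form $\operatorname{in}(a)\in K_0$, homogeneous of degree $\operatorname{val}a$.

Fix a basis of $X$ consisting of vectors of $T$-weights $\gamma_j$. Write $x_j$ for the coordinates of $x$ in this basis.

### 5.2. Normalising the Formal Section

**Lemma.** *There exist $g\in G(K)$ and a rational one-parameter subgroup $\lambda$ of $T$ such that $\operatorname{val}(g\sigma)_j+\langle\gamma_j,\lambda\rangle\ge1$ for all $j$.*

*Proof.* For $x\in G(K)\sigma$, set
$$\rho(x,\lambda)=\min_j\,(\operatorname{val}x_j+\langle\gamma_j,\lambda\rangle).$$
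Every monomial of $f_1$ has weight zero and $f_1(x)=y_1$. Hence $\rho(x,\lambda)\le1$.

Fix $x$. By linear programming duality, the maximum over $\lambda$ is attained at a rational point. It equals $\sum_j t_j\operatorname{val}x_j$ for some vertex $(t_j)$ of the polytope
$$t_j\ge0,\qquad\sum t_j=1,\qquad\sum t_j\gamma_j=0,$$
where terms with $t_j=0$ are omitted. This polytope does not depend on $x$, so these maxima have bounded denominators. We may therefore choose a pair $(x,\lambda)$ with $\rho:=\rho(x,\lambda)$ maximal. Suppose that $\rho<1$.

Define the leading part $c\in X(K_0)$ of $x$ by $c_j=\operatorname{in}(x_j)$ if $j$ attains the minimum, and $c_j=0$ otherwise. Then $f_i(c)$ is the term of degree $d_i\rho$ in $f_i(x)=y_i$, and so it vanishes. Thus $c$ is a non-zero vector of the null cone.

Apply Theorem 2.3 to $G$ with $W'=0$ and $w''=c$. We get a parabolic $Q_c$ defined over $K_0$. By its uniqueness, $Q_c$ depends only on the line through $c$, and its formation commutes with $G(K_0)$ and with $\mathbb C$-automorphisms of $K_0$.

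Choose $N>0$ such that $N\lambda$ and $N\rho$ are integral. For $z\in\mathbb C^*$, the automorphism $u_i\mapsto z^{Nd_i}u_i$ sends $c$ to $z^{N\rho}(N\lambda)(z)^{-1}c$. It therefore sends $Q_c$ to its conjugate by $(N\lambda)(z)^{-1}$.

By the Bruhat decomposition, $Q_c=bQ_0b^{-1}$, where $Q_0$ is a parabolic containing $T$ and
$$b=\prod_\alpha\exp(b_\alpha\xi_\alpha),\qquad b_\alpha\in K_0.$$
Here $\alpha$ runs, in a fixed order, over the positive roots which are not roots of $Q_0$, and $\xi_\alpha$ is a root vector. The $b_\alpha$ are unique. Hence the previous paragraph shows that $b_\alpha$ is homogeneous of degree $-\langle\alpha,\lambda\rangle$.

View $b$ in $G(K)$ by putting $u_i=y_i$. The $(i,j)$ entry of $b^{-1}$ is homogeneous of degree $\langle\gamma_j-\gamma_i,\lambda\rangle$. So $\rho(b^{-1}x,\lambda)=\rho$, and the leading part of $b^{-1}x$ is $b^{-1}c$.

The parabolic attached to $b^{-1}c$ is $Q_0$, which contains $T$. So some one-parameter subgroup $\eta$ of $T$ is positive on every weight occurring in $b^{-1}c$. For small rational $\varepsilon>0$ we obtain $\rho(b^{-1}x,\lambda+\varepsilon\eta)>\rho$. This contradicts maximality. ∎

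### 5.3. Extending Principal Bundles

We use the following consequence of [CS, Thm. 6.13].

*For reductive $G$, a principal $G$-bundle on the punctured spectrum of a two-dimensional regular local $\mathbb C$-algebra extends to the whole spectrum.*

Let $R$ be a regular noetherian $\mathbb C$-algebra. Let $\mathcal P$ be a principal $G$-bundle on an open subset of $\operatorname{Spec}R$ whose complement has codimension at least two. Set $\overline{\mathcal P}=\operatorname{Spec}\Gamma(\mathcal P,\mathcal O_{\mathcal P})$.

Functions on a normal scheme extend across codimension two. So $\overline{\mathcal P}$ agrees with any local extension of the bundle $\mathcal P$. By the quoted result, it is a principal bundle outside a closed set of codimension at least three. Actions of affine algebraic groups on $\mathcal P$ extend to $\overline{\mathcal P}$, and so do morphisms $\mathcal P\to X$.

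### 5.4. The Degeneration

**Theorem.** *Some $e\in\mathscr N_{sm}$ satisfies $(*)$. Consequently Theorem C holds.*

*Proof.* Take $g,\lambda$ from Lemma 5.2, and $N>0$ with $N\lambda$ integral. Let $s$ be a new variable, and form the extended Rees algebra
$$R=\mathcal O[s,u_1,u_2]\subset\mathcal O[s,s^{-1}],\qquad u_i=y_is^{-Nd_i}.$$
Then $R[s^{-1}]=\mathcal O[s,s^{-1}]$ and $R/sR=\mathbb C[u_1,u_2]$, so $R$ is regular. On $K$, the order of vanishing along $s=0$ is $N\operatorname{val}$. Let $z\in\mathbb C^*$ act on $\operatorname{Spec}R$ over $\mathcal O$, multiplying the coordinate $s$ by $z^{-1}$ and $u_i$ by $z^{Nd_i}$.

Choose a non-zero $a\in\mathcal O$ with $g\in G(\mathcal O[a^{-1}])$. The element $a'=as^{-N\operatorname{val}a}$ lies in $R$ and is not divisible by $s$. The open sets $D'=\{s\ne0\}$ and $D''=\{a'\ne0\}$ are $\mathbb C^*$-stable. Put
$$x'=s^{-N}\sigma,\qquad g'=(N\lambda)(s)\,g,\qquad x''=g'x'.$$
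Then $x'$ is regular on $D'$ and $g'$ is regular on $D'\cap D''$. By Lemma 5.2, $x''$ has no pole along $s=0$, so it is regular on $D''$. Moreover $f_i(x')=f_i(x'')=u_i$.

Glue $G\times D'$ to $G\times D''$ by $(b,w)\mapsto(bg'(w)^{-1},w)$. This gives a principal bundle $\mathcal P$ over $D'\cup D''$. The formulae $bx'(w)$ and $bx''(w)$ on the two charts define a $G$-equivariant morphism $\phi:\mathcal P\to X$.

Let $z\in\mathbb C^*$ act by $(b,w)\mapsto(b,zw)$ on the first chart, and by $(b,w)\mapsto(b\,(N\lambda)(z),zw)$ on the second. These actions agree on the overlap and commute with $G$. We have
$$f_i\circ\phi=u_i,\qquad\phi(zp)=z^N\phi(p). \tag{$**$}$$

The complement of $D'\cup D''$ is the zero set of $\operatorname{in}(a)$ in the plane $\{s=0\}=\mathbb C^2$. By 5.3, $\overline{\mathcal P}$ is a principal bundle outside a finite subset of this plane. The locus where it fails to be one is $\mathbb C^*$-stable, so it contains at most the origin.

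Restrict $\overline{\mathcal P}$ to $\mathbb C^2\setminus\{0\}$ and apply 5.3 again. We obtain a principal bundle $\mathcal P_0\to\mathbb C^2$, with a commuting action of $\mathbb C^*$ and a $G$-equivariant morphism $\phi:\mathcal P_0\to X$ satisfying $(**)$.

Take $p\in\mathcal P_0$ over the origin and set $e=\phi(p)$. The composite $(f_1,f_2)\circ\phi$ is the bundle projection, which is smooth. Hence $e\in\mathscr N_{sm}$.

The fibre over the origin is $\mathbb C^*$-stable. So $zp=\lambda_0(z)p$ for a one-parameter subgroup $\lambda_0$ of $G$. By $(**)$, $\lambda_0(z)e=z^Ne$. The Weierstrass section is then given by 1.2. ∎

**N.B.** The hypothesis $n\le2$ is used only in extending the bundles. Also, $e$ need not lie on the component through $\sigma(0)$.

## 6. A Unipotent Counterexample

### 6.1. The Action

The construction uses a polynomial of the kind attached to nilpotent algebras in [FK].

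Let $X$ be the commutative algebra generated by $a_1,a_2,a_3$, with relations $a_i^5=0$ and $a_ia_j=0$ for $i\ne j$. It has dimension $13$. Let $\mathfrak a$ be its maximal ideal, and let $\ell\in X^*$ be the sum of the coefficients of the three $a_i^4$. The group $H=\exp(\mathfrak a\cap\ker\ell)$ acts on $X$ by multiplication.

### 6.2. Failure of Existence

**Proposition.** *For this action $I$ is polynomial on two generators, and $\mathscr N$ is reduced and irreducible of codimension two. There is no Weierstrass section.*

*Proof.* Write an element of $X$ as $c+a$, with $c\in\mathbb C$ and $a\in\mathfrak a$. Set
$$f_1=c,\qquad f_2=-4c^4\,\ell\bigl(\log(1+a/c)\bigr).$$
Since $a^5=0$, $f_2$ is a polynomial. Its restriction to $c=0$ is $\varphi=z_1^4+z_2^4+z_3^4$, where $z_i$ is the coefficient of $a_i$.

On $c\ne0$, use the coordinates $c$ and $\log(1+a/c)\in\mathfrak a$. In these, $H$ acts by all translations along $\mathfrak a\cap\ker\ell$. Thus
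$$\mathbb C[f_1,f_2]\subset I\subset\mathbb C[f_1^{\pm1},f_2].$$
No non-zero polynomial in $f_2$ is divisible by $f_1$, so $I=\mathbb C[f_1,f_2]$. The nilfibre is defined by $c=\varphi=0$, and so has the stated properties.

A Weierstrass section would contain a line on which $c=0$ and $\varphi$ is a coordinate. This gives $p,q\in\mathbb C^3$ with $\varphi(p+tq)=t$, that is $\varphi(sp+tq)=s^3t$. The vectors $p,q$ are independent, because $s^3t$ is not a fourth power. So a projective line meets the smooth quartic $\varphi=0$ at $q$ with multiplicity exactly three.

Then $q$ is a flex, so the Hessian vanishes at $q$. The Hessian is a multiple of $(z_1z_2z_3)^2$, so we may assume that $z_3(q)=0$. The tangent at $q$ is $z_1=\zeta z_2$ with $\zeta^4=-1$. On this line $\varphi=z_3^4$, so the multiplicity is four. This is a contradiction. ∎

Hence Theorems B and C both fail for general connected groups, even commutative unipotent ones.

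## 7. Index of Notation

Symbols are listed by the subsection which introduces them.

1.1. $X,\ I,\ I_+,\ \mathscr N,\ \mathscr N_{sm},\ f_i,\ d_i,\ n$.

1.3. $G,\ P,\ H$.

2.1. $\tilde G,\ \tilde P,\ T,\ \tilde T,\ W_j(\nu),\ Q(\nu),\ |\nu|$.

2.2. $F,\ E,\ \mu$.

3.2. $M(x),\ \Lambda(x),\ Q_x$.

3.4. $\mathscr L,\ S_\nu$.

3.5. $\tau,\ \tau_\nu,\ M_\nu,\ \Omega_\nu,\ \Gamma_\nu,\ \mathscr N_\nu$.

3.7. $Z_\nu,\ \mathfrak p$.

4.1. $\mathscr C,\ e,\ V$.

4.4. $h$.

5.1. $\mathcal O,\ K,\ K_0,\ \sigma,\ \operatorname{val},\ \operatorname{in}$.

## 8. A Worked Example

In this example no component has a dense orbit, and the choice of stratum matters.

Let $U_0=U_5=\mathbb C$ and $U_1=\dots=U_4=\mathbb C^2$. Let $H=G=SL(2)^4$ act on the space $X$ of chains of linear maps $A_i:U_i\to U_{i+1}$, for $0\le i\le4$. The generators are
$$f_i=\det A_i\quad(i=1,2,3),\qquad f_4=A_4A_3A_2A_1A_0.$$
When $A_1,A_2,A_3$ have rank one, $f_4$ is a product of four pairings. It follows that $\mathscr N$ is reduced of codimension four, with components
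$$\mathscr C_i=\{x\in\mathscr N\mid A_iA_{i-1}=0\},\qquad 1\le i\le4.$$

Identify $U_i$ with $U_i^*$ by the determinant. On $\mathscr C_i$, the vector $A_{i-1}\cdots A_0$ and the covector $A_4\cdots A_i$ are then proportional. Their ratio $r_i$ is a $G$-invariant rational function on $\mathscr C_i$, of degree $2i-5\ne0$. So no component has a dense orbit.

At a point of $\mathscr C_2$ lying on no other component, both the vector and the covector are non-zero. Thus $r_2$ is finite and non-zero on $\mathscr C_2\cap\mathscr N_{sm}$, and no point of this set satisfies $(*)$. The same holds for $\mathscr C_3$.

Write $h=(m_1,\dots,m_4)$ if $h$ acts on $U_i$ by $\operatorname{diag}(-m_i,m_i)$, and use the standard length. For general points of $\mathscr C_1,\dots,\mathscr C_4$, the optimal $h$ are conjugate respectively to
$$(4,3,2,1),\qquad(1,3,2,1),\qquad(1,2,3,1),\qquad(1,2,3,4).$$
The least unstable strata are those with the longest $h$, namely the first and the last. For the first, the construction of 4.1 gives
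$$A_0=\begin{pmatrix}t_4\\0\end{pmatrix},\qquad A_i=\begin{pmatrix}1&0\\0&t_i\end{pmatrix}\ \ (i=1,2,3),\qquad A_4=\begin{pmatrix}1&0\end{pmatrix},$$
and indeed $f_i=t_i$ on this subspace. Corollary 4.4 reads
$$3q^2+q^5=(4q^2+q^4+q^5+q^6+q^8)-(q^2+q^4+q^6+q^8).$$
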